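\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathrm{tr}}

\title{On the Duke-Erd\H{o}s-R\"odl problem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duke, Erd\H{o}s, and R\"odl asked how large a well-connected subgraph a graph
of density $\delta$ must contain. We study this question for $r$-uniform
hypergraphs, viewed as simplicial complexes. Tight connectivity can always be
achieved at density $\delta^r$, and we show that topological connectivity is
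exponentially more expensive. There is always a shellable subgraph of density
$\delta^{2^{r-1}}$, while there need not be a Cohen-Macaulay subgraph of
density more than $O_r(\delta^{\binom{r}{\lfloor r/2\rfloor}})$. For an
analogue of $C_6$-connectedness we determine the exponent exactly: it is
$2^r-1$. Finally, a construction from $SL_2(\F_q)$ shows that for simply
connected subgraphs of $3$-uniform hypergraphs the exponent is at least $7/2$.
\end{abstract}

\section{Introduction}

A graph is {\it $C_{2k}$-connected} if any two of its edges lie on a common
even cycle of length at most $2k$. Duke, Erd\H{o}s, and R\"odl
\cite{DuEr,DuErRo} asked how large a subgraph of this kind can be found in
every graph with $n$ vertices and $\delta n^2$ edges. For $C_6$-connectedness
they proved that the answer has order $\delta^3n^2$. For $C_8$-connectedness
they asked whether it has order $\delta^2n^2$, which is all that one can
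guarantee even for a connected subgraph. Fox and Sudakov \cite{FoSu} proved
this for $\delta=n^{-\beta}$ with $\beta<1/5$, and Li \cite{Li} extended the
range to $\beta\le 1/3$. Thus, in graphs that are not too sparse, a strong form
of connectivity costs no more than connectivity itself.

Hypergraphs appear already in the first of these papers \cite{DuEr}, and they
are the subject of this one. An {\it $r$-graph} $G$ will always be $r$-uniform
and $r$-partite, with parts $V_1,\dots,V_r$ of size $n$. Its {\it density} is
$e(G)/n^r$. Every $r$-uniform hypergraph on $rn$ vertices has such a subgraph
with an $r!/r^r$ fraction of its edges, so this convention affects only
constant factors. We identify a subgraph $H$ of $G$ with the simplicial complex
whose {\it faces} are the subsets of its edges.

The weakest natural notion is {\it tight connectivity}: any two edges are
joined by a sequence of edges in which consecutive ones share $r-1$ vertices.
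This costs exactly $\delta^r$. Indeed, by the Loomis-Whitney inequality
\cite{LoWh}, a tight component with $m_i$ edges has at least $rm_i^{1-1/r}$
faces of size $r-1$. Different components share no such face, so
$\sum m_i^{1-1/r}\le n^{r-1}$, and hence $\max m_i\ge\delta^rn^r$. Equality
holds for blow-ups of the $r$-graph $x_1+\dots+x_r=0$ over $\Z_q$.

The standard higher-dimensional forms of connectivity are topological (see
\cite{Bj,St}). The {\it link} of a face $\tau$ consists of the faces $\sigma$
disjoint from $\tau$ such that $\sigma\cup\tau$ is a face. We call $H$
{\it Cohen-Macaulay} if the link of every face, including the empty one, has no
reduced rational homology below its own dimension. We call $H$ {\it shellable}
if its edges can be ordered so that each edge after the first meets the complex
generated by the earlier ones in a nonempty union of faces of size $r-1$. A
shellable complex is Cohen-Macaulay, and for $r\ge3$ it is simply connected.
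For $r=2$ both notions just say that the graph is connected.

\begin{problem}\label{problem}
How large a Cohen-Macaulay, shellable, or simply connected subgraph must an
$r$-graph of density $\delta$ contain? Is there always one of density
$c_r\delta^r$?
\end{problem}

As far as we know, this has not been studied before. The closest work concerns
complexes that are so nearly complete that they are themselves shellable
\cite{DNSVW}, and the search for one fixed topological type in a dense complex
\cite{LNY}. Our main result answers the second question in the negative in a
strong sense, and determines the correct exponent up to a factor $O(\sqrt r)$.

\begin{theorem}\label{main}
Let $r\ge2$ and $B=\binom{r}{\lfloor r/2\rfloor}$.\\
{\bf (i)}\, Every $r$-graph of density $\delta>0$ has a shellable subgraph with
at least $\delta^{2^{r-1}}n^r$ edges.\\
{\bf (ii)}\, There is $C=C(r)$ such that for all $0<\delta\le1$ and
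$n\ge(2/\delta)^C$, there is an $r$-graph of density at least $\delta$ in which
every Cohen-Macaulay subgraph has at most $C\delta^{B}n^r$ edges.
\end{theorem}

A complex that is Cohen-Macaulay over some field is Cohen-Macaulay over $\Q$,
so (ii) holds over all fields at once. It also covers $\delta=n^{-\beta}$ for
small $\beta$.

For the analogue of $C_6$-connectedness we find the exact answer. In a
bipartite $C_6$-connected graph, any two vertices in the same part have a
common neighbor. Adapting a term of Barmak \cite{Ba}, we call $H$ {\it conic}
if, for each $i$, every subcomplex of $H$ with no vertex in $V_i$ and at most
two vertices in each other part lies in the link of a vertex of $V_i$. For
$r=2$ this is the common neighbor property, and the next theorem gives the
exponent $3$ of Duke, Erd\H{o}s, and R\"odl.

\begin{theorem}\label{conic}
Let $r\ge2$.\\
{\bf (i)}\, Every $r$-graph of density $\delta>0$ has a conic and shellable
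subgraph with at least $\delta^{2^r-1}n^r$ edges.\\
{\bf (ii)}\, If $1/\delta\ge 2$ is an integer, then there is a sequence of
$r$-graphs with $n\to\infty$ and density $\delta+o(1)$ in which every conic
subgraph has at most $(\delta^{2^r-1}+o(1))n^r$ edges.
\end{theorem}

When $r=3$ we have $B=r$, so Theorem \ref{main} leaves open whether $\delta^3$
suffices. For simple connectivity, and therefore for shellability, it does not.

\begin{theorem}\label{simply}
There is a constant $C$ such that for all $0<\delta\le 1$ and
$n\ge\delta^{-3}$, there is a $3$-graph of density at least $\delta$ in which
every simply connected subgraph has at most $C\delta^{7/2}n^3$ edges.
\end{theorem}

The positive statements come from counting octahedra, as in \cite{Er,DuEr}. The
main work is in the constructions, each of which is defined by a single
equation. The equation costs only one factor of $\delta$, but a well-connected
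subgraph is forced to satisfy many further equations. For Theorem \ref{main} we
derive these from the face ring. For Theorem \ref{simply} they come from the
identity $(xyz)^2=(xy)(zx)(yz)$, which holds in every group.

\section{Proof of Theorem \ref{main}}

For $S\subset[r]$ write $V_S=\prod_{i\in S}V_i$, and let $x_S$ be the
restriction of a tuple $x$ to $S$. The faces of $H$ that belong to $V_S$ are
its {\it faces of type $S$}. Given $w\in V_S$ and $I\subset S$, let $x^I$ be
the tuple obtained from $x$ by replacing $x_i$ with $w_i$ for each $i\in I$.
Define
$$G_w=\{x:\ x^I\in G \mbox{ for all } I\subset S\}.$$
This is a subgraph of $G$, and it is closed under replacing $x_i$ with $w_i$
for any $i\in S$.

\begin{lemma}\label{count}
Let $r\ge1$ and let $G$ have density $\delta>0$. For every $S\subset[r]$ there
is $w\in V_S$ with $e(G_w)\ge\delta^{2^{|S|}}n^r$. For $S=[r]$ there is
$w\in G$ with $e(G_w)\ge\delta^{2^r-1}n^r$.
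\end{lemma}

\begin{proof}
Let $p_S$ be the probability that $x\in G_w$, where $x\in V_{[r]}$ and
$w\in V_S$ are uniformly random. Then $p_\emptyset=\delta$. For $i\notin S$,
the Cauchy-Schwarz inequality in the $i$th coordinate gives
$p_{S\cup\{i\}}\ge p_S^2$. So $p_S\ge\delta^{2^{|S|}}$, and the first claim
follows by averaging. If $S=[r]$, then $G_w$ is empty unless $w\in G$, so we
may average over only $\delta n^r$ choices of $w$.
\end{proof}

The next lemma is a variant of the familiar shelling of compressed balanced
complexes (cf. \cite{BFS}). Together with Lemma \ref{count} for $S=[r-1]$, it
proves part (i) of Theorem \ref{main}.

\begin{lemma}\label{shell}
Suppose that a nonempty $r$-graph $H$ is closed under replacing $x_i$ with
$w_i$, for each $i\le r-1$. Then $H$ is shellable.
\end{lemma}

\begin{proof}
For an edge $x$ let $D(x)=\{i\le r-1: x_i\ne w_i\}$. Order the edges by
increasing $|D(x)|$, breaking ties arbitrarily. Let $R(x)$ consist of the
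vertices $x_i$ with $i\in D(x)$, together with $x_r$ if some earlier edge
contains $x_1,\dots,x_{r-1}$. This set is nonempty unless $x$ is the first
edge. It suffices to show that a subset $\tau$ of $x$ lies in an earlier edge
if and only if it does not contain $R(x)$.

If $\tau$ misses $x_i$ for some $i\in D(x)$, then it lies in the earlier edge
$x^{\{i\}}$. If it misses $x_r$ and $x_r\in R(x)$, then it lies in an earlier
edge by the definition of $R(x)$. Conversely, suppose an earlier edge $y$
contains $R(x)$. Then $D(y)\supset D(x)$ and $|D(y)|\le|D(x)|$, so $y$ agrees
with $x$ in the first $r-1$ coordinates. Hence $x_r\in R(x)$ and $y=x$, a
contradiction.
\end{proof}

We turn to part (ii). Call a function on $V_S$, with values in an abelian
group, {\it of lower order} if it is a sum of functions each of which is
independent of some coordinate in $S$. The key fact is that on a Cohen-Macaulay
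complex a single linear relation splits into many.

\begin{lemma}\label{split}
Let $H$ be a Cohen-Macaulay $r$-graph and let $1\le j\le r$. Suppose that
functions $f_J:V_J\to\Q$, one for each $j$-element set $J\subset[r]$, satisfy
$\sum_Jf_J(x_J)=0$ for every edge $x$ of $H$. Then each $f_J$ agrees with a
function of lower order on all faces of $H$ of type $J$.
\end{lemma}

\begin{proof}
Let $A$ be the face ring of $H$. This is the polynomial ring over $\Q$ whose
variables are the vertices of $H$, modulo the monomials whose support is not a
face. Let $\theta_i\in A$ be the sum of the vertices in $V_i$. We use three
standard facts (see \cite[Sections I.5, II.4 and III.4]{St}). By Reisner's
theorem \cite{Re}, $A$ is a Cohen-Macaulay ring. Since every edge has one
vertex in each part, $\theta_1,\dots,\theta_r$ is a homogeneous system of
parameters for $A$. Consequently, the $\theta_i$ are algebraically independent
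and $A$ is a free module over $\Q[\theta_1,\dots,\theta_r]$.

Grade $A$ by the degree in each of the $r$ parts. Let $A_S$ be the component
with degree one in the parts indexed by $S$ and degree zero in the others. It
has the faces of type $S$ as a basis, so we may regard it as the space of
functions on these faces. For $i\notin S$, multiplication by $\theta_i$ sends
such a function to the same function, regarded as a function on faces of type
$S\cup\{i\}$ that ignores the $i$th coordinate. The hypothesis therefore says
that
$$\sum_J f_J\prod_{i\notin J}\theta_i=0\quad\mbox{in } A.$$
Write $f_J=\sum_b p_{J,b}\,b$, where $b$ ranges over a basis of the free module
$A$ and $p_{J,b}\in\Q[\theta_1,\dots,\theta_r]$. For every $b$ we obtain the
polynomial identity $\sum_Jp_{J,b}\prod_{i\notin J}\theta_i=0$.

Fix $J$ and substitute $\theta_v=0$ for all $v\in J$. Every other $j$-element
set omits some element of $J$, so all the other terms vanish. Thus $p_{J,b}$
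vanishes under this substitution, which means that it lies in the ideal
generated by the $\theta_v$ with $v\in J$. Hence
$f_J=\sum_{v\in J}\theta_vg_v$ for some $g_v\in A$. Comparing graded
components, we may take $g_v\in A_{J\setminus\{v\}}$. This is the required
expression.
\end{proof}

To count solutions of the resulting equations we use the box norm (see
\cite{Go}). For a complex-valued function $f$ on a product of $s$ finite sets,
it is defined by
$$\|f\|_\Box^{2^s}=\E_{x,w}\prod_{I\subset[s]}{\cal C}^{|I|}f(x^I),$$
where ${\cal C}$ denotes complex conjugation. Call a function $\Phi$
{\it cylindrical} if it is a product of functions of absolute value at most
one, each independent of some coordinate. Applying the Cauchy-Schwarz
inequality $s$ times gives the standard bound
\begin{equation}\label{box}
|\E\, f\Phi|\le\|f\|_\Box\quad\mbox{for every cylindrical }\Phi.
\end{equation}
Suppose that the values of $f$ on $[M]^s$ are independent random variables with
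mean zero and absolute value at most one. In the definition of the norm, a term
with $x_i\ne w_i$ for all $i$ has expectation zero. So by Jensen's inequality
\begin{equation}\label{random}
\E\|f\|_\Box\le(s/M)^{2^{-s}}.
\end{equation}

We can now prove part (ii). Let $j=\lfloor r/2\rfloor$. We may assume that
$\delta\le1/B$, since otherwise the statement is trivial for large $C$. Put
$q=\lfloor 1/(B\delta)\rfloor$, so that $q\ge1/(2B\delta)$. For each of the $B$
sets $J\subset[r]$ of size $j$, choose a uniformly random function
$\lambda_J:V_J\to[q]$, and let $f_{J,a}=\one[\lambda_J=a]-1/q$ for $a\in[q]$.
By (\ref{random}) we can fix a choice with
\begin{equation}\label{small}
\sum_{J,a}\|f_{J,a}\|_\Box\le Bq(j/n)^{2^{-j}}\le q^{-B},
\end{equation}
where the last step uses $n\ge(2/\delta)^C$. Let $m$ be the most frequent value
of $\sum_J\lambda_J(x_J)$, and define
$$G=\Big\{x\in V_{[r]}:\ \sum_J\lambda_J(x_J)=m\Big\}.$$
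The sum takes at most $Bq$ values, so $G$ has density at least $\delta$.

Let $H$ be a Cohen-Macaulay subgraph of $G$. Apply Lemma \ref{split} with
$f_J=\lambda_J-m/B$. We obtain functions $g_J:V_J\to\Q$ of lower order such
that every edge $x$ of $H$ satisfies all $B$ equations
$\lambda_J(x_J)=g_J(x_J)$.

We detect these equations with the Fej\'er kernel
$$K(t)=\int_{-1}^1(1-|\xi|)e^{2\pi i\xi t}\,d\xi
=\Big(\frac{\sin\pi t}{\pi t}\Big)^2.$$
It satisfies $0\le K\le1$, $K(0)=1$, and $\sum_{a\in\Z}K(a-t)=1$ for all real
$t$. Put
$$u_J=K(\lambda_J-g_J),\qquad \bar u_J=\frac1q\sum_{a\in[q]}K(a-g_J).$$
Then $e(H)/n^r\le\E_x\prod_Ju_J$ and $0\le \bar u_J\le1/q$. Replace the factors
$u_J$ by $\bar u_J$ one at a time. The change at step $J$ is
$\E_x(u_J-\bar u_J)\Psi$, where $\Psi$ is a product of functions $u_{J'}$ or
$\bar u_{J'}$ with $J'\ne J$. Each such $J'$ omits an element of $J$, so $\Psi$
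is cylindrical on $V_J$ once the coordinates outside $J$ are fixed. Moreover,
$$u_J-\bar u_J=\sum_{a\in[q]}f_{J,a}\int_{-1}^1(1-|\xi|)\,e^{2\pi i\xi a}\,
e^{-2\pi i\xi g_J}\,d\xi,$$
and $e^{-2\pi i\xi g_J}$ is cylindrical because $g_J$ is of lower order. By
(\ref{box}), the change at step $J$ is at most $\sum_a\|f_{J,a}\|_\Box$ in
absolute value. Using (\ref{small}), we conclude that
$$\frac{e(H)}{n^r}\le\E_x\prod_J\bar u_J+q^{-B}\le2q^{-B}\le2(2B\delta)^B.$$
This completes the proof of Theorem \ref{main}. \hfill$\Box$

\section{Proof of Theorem \ref{conic}}

For part (i), take $w\in G$ as in the second claim of Lemma \ref{count}. The
subgraph $G_w$ is shellable by Lemma \ref{shell}. It is conic because every
face with no vertex in $V_i$ lies in the link of $w_i$.

For part (ii) we again use a sum of random labels, but now with one label for
every nonempty subset of an edge. To keep the small subsets from being hidden
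by the large ones, we let labels of larger subsets depend on coarser
information. For $r=2$ this is essentially a random cyclic lift of a complete
bipartite graph, as in \cite{Li}.

Let $q=1/\delta$, and let each $V_i$ be a copy of $[M]^r$, where $M\to\infty$.
For $1\le s\le r+1$, two vertices of the same part are in the same
{\it $s$-class} if they agree in positions $s,\dots,r$. Thus the only
$(r+1)$-class is the whole part, and for $s\le r$ each $(s+1)$-class is a union
of $M$ of the $s$-classes. For a nonempty set $S\subset[r]$ of size $s$, choose
$\lambda_S:V_S\to\Z_q$ uniformly among the functions that are constant on
products of $s$-classes. Define
$$G=\Big\{x\in V_{[r]}:\ \sum_{S\ne\emptyset}\lambda_S(x_S)=0\Big\}.$$

An {\it $S$-cell} is a subset of $V_S$ which is a product of $(s+1)$-classes.
For an $S$-cell $Q$, let $\eta(Q)$ be the maximum box norm of
$\chi\circ\lambda_S$ on $Q$, over all nontrivial characters $\chi$ of $\Z_q$.
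On $Q$ the function $\lambda_S$ is a blow-up of a uniformly random function on
$[M]^s$, and blowing up does not change the box norm. So by (\ref{random}) we
can fix the labels so that, for every $S$, the average of $\eta(Q)$ over all
$S$-cells is at most some $\eta=o(1)$. Expanding in characters and using
(\ref{box}), we get
\begin{equation}\label{char}
\big|\E_Q\big(\one[\lambda_S=g]-1/q\big)\Phi\big|\le\eta(Q)
\end{equation}
whenever $g:Q\to\Z_q$ is of lower order and $\Phi$ is cylindrical. Taking
$S=[r]$ and $\Phi=1$ shows that $G$ has density $1/q+o(1)$.

Let $H$ be a conic subgraph of $G$, and let $E_S$ be its set of faces of type
$S$. Fix $0<\epsilon<1$ and put $T=\lceil\epsilon^{-2^r}\rceil$.

\begin{lemma}\label{step}
If $Q$ is an $S$-cell and $\Phi:Q\to[0,1]$ is cylindrical, then
$$\E_Q\,\one_{E_S}\Phi\le\frac1q\,\E_Q\,\Phi+\epsilon+2^T\eta(Q).$$
\end{lemma}

\begin{proof}
For $S=[r]$ this follows from (\ref{char}), since $E_S\subset G$. So assume
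that $S\ne[r]$.

Suppose that $x,w\in Q$ and that $x^I\in E_S$ for all $I\subset S$. Applying
the conic property once for each part outside $S$, we find
$y\in V_{[r]\setminus S}$ such that all the tuples $(x^I,y)$ are edges of $H$.
Add up their defining equations with signs $(-1)^{|I|}$. If $S'$ does not
contain $S$, then the terms $\lambda_{S'}$ cancel in pairs. If $S'$ properly
contains $S$, they cancel as well, because $x_i$ and $w_i$ are in the same
$|S'|$-class for every $i\in S$. What remains is
\begin{equation}\label{flat}
\lambda_S(x)=g_w(x),\qquad\mbox{where}\quad
g_w(x)=-\sum_{\emptyset\ne I\subset S}(-1)^{|I|}\lambda_S(x^I).
\end{equation}
For fixed $w$, the function $g_w$ is of lower order and
$U_w(x)=\prod_{\emptyset\ne I\subset S}\one_{E_S}(x^I)$ is cylindrical. We have
shown that (\ref{flat}) holds for every $x\in E_S\cap Q$ with $U_w(x)=1$.

Start with $R=E_S\cap Q$. As long as $R$ has density at least $\epsilon$ in
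$Q$, Lemma \ref{count} gives $w\in R$ such that $R_w$ has density at least
$\epsilon^{2^r}$ in $Q$. Note that $U_w=1$ on $R_w$. Remove $R_w$ from $R$ and
repeat. This process uses at most $T$ tuples $w^1,w^2,\dots$, and it leaves a
set $R$ of density less than $\epsilon$. Let
$W_t=U_{w^t}\prod_{t'<t}(1-U_{w^{t'}})$. These are indicator functions of
disjoint sets, and on $Q$ we have
$$\one_{E_S}\le\one_R+\sum_tW_t\,\one[\lambda_S=g_{w^t}].$$
Each $W_t$ is a signed sum of $2^{t-1}$ cylindrical functions. Multiply by
$\Phi$, average over $Q$, and apply (\ref{char}) to each term. Since
$\sum_tW_t\le1$, the lemma follows.
\end{proof}

List the nonempty subsets of $[r]$ as $S_1,\dots,S_{2^r-1}$, in order of
non-increasing size. Let $p_k$ be the probability that a random
$x\in V_{[r]}$ satisfies $x_{S_l}\in E_{S_l}$ for all $l\ge k$. Thus
$p_1=e(H)/n^r$ and $p_{2^r}=1$. No set after $S_k$ contains $S_k$. So once the
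coordinates outside $S_k$ are fixed, the function
$\prod_{l>k}\one_{E_{S_l}}$ is cylindrical on every $S_k$-cell. Applying Lemma
\ref{step} and averaging gives $p_k\le p_{k+1}/q+\epsilon+2^T\eta$. Therefore
$$\frac{e(H)}{n^r}\le q^{-(2^r-1)}+2\epsilon+2^{T+1}\eta.$$
This bound does not depend on $H$. Since $\eta=o(1)$ and $\epsilon$ is
arbitrary, Theorem \ref{conic} follows. \hfill$\Box$

\section{Proof of Theorem \ref{simply}}

Let $q$ be an odd prime and let $\Gamma=SL_2(\F_q)$, so that $|\Gamma|=q^3-q$.
Suppose first that $n=m|\Gamma|$ for an integer $m$. Let each of the three
parts $X,Y,Z$ consist of $m$ copies of every element of $\Gamma$. In matrix
products, a vertex stands for the element of which it is a copy. Define
$$G=\{(x,y,z)\in X\times Y\times Z:\ \tr(xyz)=0\}.$$
At least $q(q-1)$ elements of $\Gamma$ have trace zero, so $G$ has density at
least $1/(q+1)$. By the Cayley-Hamilton theorem, every $u\in\Gamma$ satisfies
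\begin{equation}\label{CH}
u^2+1=\tr(u)\,u.
\end{equation}
In particular, $(x,y,z)$ is an edge if and only if $(xyz)^2=-1$.

Label the ordered pairs of vertices in different parts by
$$c(y,x)=xy,\qquad c(x,z)=zx,\qquad c(z,y)=-yz,$$
and give the reversed pairs the inverse labels. The product of the labels
around an edge of $G$ is
$$c(y,x)\,c(x,z)\,c(z,y)=-(xy)(zx)(yz)=-(xyz)^2=1.$$
So the product of the labels along a walk does not change when the walk is
moved across an edge of $G$. This is the usual correspondence between
non-abelian cocycles and covering spaces (see, e.g., \cite{DiMe}).

Let $H$ be a simply connected subgraph of $G$. Then the product along a walk in
the $1$-skeleton of $H$ depends only on its endpoints. Fix a base vertex, and
let $\gamma(v)$ be the product along a walk from it to $v$. Define $\gamma$
arbitrarily on the vertices outside $H$. Call a pair $u,v$ {\it flat} if
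$c(u,v)=\gamma(u)^{-1}\gamma(v)$. Every pair inside an edge of $H$ is flat.
Hence $e(H)\le F$, where $F$ is the number of edges of $G$ whose three pairs
are all flat.

For $x\in X$, let $Y_x$ and $Z_x$ be the sets of vertices in $Y$ and $Z$ that
form a flat pair with $x$, and put $P=\sum_x|Y_x||Z_x|$. The next two lemmas
bound $P$ and $F$ in terms of each other.

\begin{lemma}\label{cherries}
$P\le F+2mn^2$.
\end{lemma}

\begin{proof}
Fix $y\in Y$ and $z\in Z$, and let $g=\gamma(y)^{-1}\gamma(z)yz$. If
$y\in Y_x$ and $z\in Z_x$, then
$$(xyz)^2=c(y,x)\,c(x,z)\,yz=g.$$
If $g=-1$, then $(x,y,z)$ is an edge of $G$ and the pair $z,y$ is flat, so this
triple is counted by $F$. Suppose that $g\ne-1$. By (\ref{CH}), every solution
of $u^2=g$ satisfies $\tr(u)u=g+1\ne0$ and $\tr(u)^2=\tr(g)+2$. So there are at
most two solutions $u$, and hence at most $2m$ choices of $x$.
\end{proof}

\begin{lemma}\label{mixing}
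$F\le P/q+2qm\sqrt{nP}$.
\end{lemma}

\begin{proof}
Let $N$ be the point-plane incidence matrix of the projective $3$-space over
$\F_q$. Every point lies on $q^2+q+1$ planes and two distinct points lie on
$q+1$ planes, so $NN^T$ is $q^2$ times the identity plus $q+1$ times the
all-ones matrix. Thus the second singular value of $N$ is $q$. Also, $N$ has
constant row and column sums, and its average entry is less than $1/q$. Hence
nonnegative vectors $a,b$ satisfy
$$a^TNb\le\frac1q\|a\|_1\|b\|_1+q\|a\|_2\|b\|_2.$$

For fixed $x$, the map $(y,z)\mapsto\tr(xyz)$ is a nondegenerate bilinear form
on the $4$-dimensional space of $2\times2$ matrices. So the vertices of $Y$
represent points, the vertices of $Z$ represent planes, and edges through $x$
are incidences. Two proportional elements of $\Gamma$ differ at most by a sign,
so each point or plane is represented at most $2m$ times. Let $a$ and $b$
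record the multiplicities with which they occur in $Y_x$ and $Z_x$. Then
$\|a\|_2^2\le2m|Y_x|$ and $\|b\|_2^2\le2m|Z_x|$. So the number of edges through
$x$ counted by $F$ is at most
$$\frac1q|Y_x||Z_x|+2qm\sqrt{|Y_x||Z_x|}.$$
Summing over $x$ and using the Cauchy-Schwarz inequality proves the lemma.
\end{proof}

Write $F=\phi n^3$. Since $m\le2n/q^3$, the two lemmas give
$$\phi\le\frac{\phi+4q^{-3}}{q}+4q^{-2}\sqrt{\phi+4q^{-3}}.$$
If $\phi\ge4q^{-3}$, then $\phi\le\frac23\phi+4q^{-2}\sqrt{2\phi}$, and so
$\phi\le288q^{-4}$. Otherwise the right-hand side is at most $20q^{-7/2}$. In
both cases $e(H)\le200q^{-7/2}n^3$.

It remains to treat general $\delta$ and $n\ge\delta^{-3}$. We may assume that
$\delta\le1/120$. By Bertrand's postulate there is an odd prime $q$ between
$1/(40\delta)$ and $1/(20\delta)$. Use the construction with
$m=\lfloor n/|\Gamma|\rfloor\ge1$, and add isolated vertices to bring the parts
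to size $n$. Since $m|\Gamma|\ge n/2$, the density is at least
$\frac{1}{8(q+1)}\ge\delta$. Every simply connected subgraph has at most
$200(40\delta)^{7/2}n^3$ edges. \hfill$\Box$

\section{Concluding Remarks}
\begin{itemize}

\item
We have not determined the exponent in Theorem \ref{main} exactly. The example
cannot be improved just by using labels on a different family of subsets. A
label on a subset can be absorbed into the label on any larger one, so only an
antichain contributes, and $B$ is the size of the largest antichain. On the
other hand, Theorem \ref{simply} shows that for shellability $B$ is not the
right answer when $r=3$. Is the exponent $\Theta(2^r)$? Note also that Lemma
\ref{split} uses the homology of all links. We do not know whether an
exponential lower bound holds for subgraphs that are only required to be
$(r-2)$-connected as topological spaces.

\item
For simply connected subgraphs of $3$-graphs, the exponent lies between $7/2$
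and $4$. We suspect that it is $4$, and that our example shows this when $q$ is
prime. The proof above works equally well for every odd prime power, and we
expect subfields to prevent a better bound in that generality. If so, further
progress on this example will require estimates of sum-product type.

\item
At the density given by Theorem \ref{conic}, one can also put every two edges
on a small sphere. Choose $w$ as in its proof. For each $x\in G_w$ with
$x_i\ne w_i$ for all $i$, let $O(x)=\{x^I:I\subset[r]\}$, which is an
octahedral sphere. The union $G'$ of these spheres has at least
$\delta^{2^r-1}n^r-rn^{r-1}$ edges. For $x\ne y$, the symmetric difference of
the edge sets $O(x)$ and $O(y)$ is again a sphere. Indeed, it is the join of an
octahedral sphere, on the coordinates where $x$ and $y$ agree, with the
connected sum of two octahedral spheres on the remaining coordinates. An edge
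of $O(x)$ and an edge of $O(y)$ lie together in $O(x)$, in $O(y)$, or in the
symmetric difference. So any two edges of $G'$ lie on a common
$(r-1)$-dimensional sphere in $G'$ with at most $3r$ vertices. For $r=2$ this
is $C_6$-connectedness. It would be interesting to find the right exponent when
larger spheres are allowed, which is the direct analogue of the problem solved
in \cite{FoSu}.

\item
Our results do not settle the graph question, recalled in \cite{FoSu}, on the
largest $C_6$-connected subgraph in which adjacent edges also lie on a common
$4$-cycle.

\end{itemize}

\end{document}
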